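\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\title[Optimal rate of asymptotic independence]{The optimal rate of asymptotic independence in large compositions and posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tarrago proved that distant entries of a uniform permutation with a prescribed descent set are almost independent in the L\'evy--Prokhorov sense. We extend this theorem to linear extensions of arbitrary finite posets and find its optimal rate: in a connected poset, the normalized ranks of $r$ elements at mutual distance at least $n$ in the Hasse diagram are within $3\sqrt{\log(nr)/n}$ of independence. For descent sets, the worst case tends to zero if and only if $\log r=o(n)$, and we give its exact asymptotics in this whole range. For two entries it is $(1+o(1))\sqrt{2\log n/(27n)}$.
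\end{abstract}
\maketitle

\section{Introduction}
The descent set of a permutation $\sigma$ of $\{1,\dots,N\}$ records the positions $i$ at which $\sigma(i)>\sigma(i+1)$. Such a set is encoded by a composition of $N$, or by a ribbon Young diagram, and the permutations with this descent set become the standard fillings of the ribbon. They are also the linear extensions of a poset whose Hasse diagram is a path.

Ehrenborg, Levin and Readdy \cite{ELR} studied these permutations through independent uniform variables conditioned on a pattern of inequalities. Bender, Helton and Richmond \cite{BHR} used this approach to count permutations with a nearly periodic pattern, and they conjectured that the two ends of a long pattern are nearly independent. Tarrago \cite{T} proved their conjecture by means of his sawtooth models. He deduced that for fixed $r$, the joint law of $\sigma(i_1)/N,\dots,\sigma(i_r)/N$ approaches the product of its marginals when the gaps $i_{j+1}-i_j$ grow, uniformly in the composition (Theorem 1 of the arXiv version of \cite{T}). This statement has no rate, and its proof relies on the Hasse diagram being a path. For general posets there are bounds on sums of covariances, such as the one used by Aires \cite[Section 2]{A}, but we know of no earlier independence theorem in terms of the distance.

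In this article we remove the hypothesis on the shape, let $r$ grow, and determine the rate. In particular the following holds, for instance for standard tableaux of any connected skew shape:

\smallskip
\noindent\textit{In a random linear extension of a connected poset, any $e^{o(n)}$ cells at mutual distance at least $n$ are almost independent.}
\smallskip

The rate and the range of $r$ are already optimal for compositions. For these we also find the sharp constant.

The proof for posets is in Section \ref{sec:poset}. It uses Sheffield's cluster swapping \cite[Chapter 8]{Sh}, a relative of van den Berg's disagreement percolation \cite{vdB}; see \cite{CP} for an account of these methods. We apply it in Gaussian coordinates and with a shift, so that swapping a large cluster gains an exponential factor. Sections \ref{sec:comp} to \ref{sec:appl} give the sharp constant. There we make quantitative an idea of \cite{T}: a particle close to the boundary splits a composition in two.

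\section{Preliminaries and results}
\subsection{Posets and compositions}
Let $P$ be a poset with $N$ elements, called cells. We write $k\lessdot l$ when $l$ covers $k$. These pairs are the edges of the Hasse diagram, and distances are taken in this undirected graph. We denote by $\sigma_P$ a uniform order-preserving bijection from $P$ to $\{1,\dots,N\}$.

Let $\lambda$ be a composition of $N$, and $D_\lambda$ the set of its partial sums smaller than $N$. It defines a poset on $\{1,\dots,N\}$, with $k+1\lessdot k$ if $k\in D_\lambda$ and $k\lessdot k+1$ otherwise. Then $\sigma_\lambda$ is uniform among the permutations with descent set $D_\lambda$. A \emph{run} is a maximal interval $[p,q]$ on which $\sigma_\lambda$ is monotone, and its \emph{length} is $q-p$. The ends of the runs are the \emph{extreme} cells. For an extreme cell $p$ we put $e_p=0$ if it is a valley and $e_p=1$ if it is a peak.

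\subsection{Results on asymptotic independence}
Every space $\RR^m$ carries the supremum norm $\|\cdot\|$, and $d_\pi$ is the associated L\'evy--Prokhorov distance between laws. Let $V=(V_1,\dots,V_r)$ be random, where each component may itself be a vector. We denote by $V^\otimes$ a vector with independent components having the same laws, and we put
$$\DD(V)=d_\pi(V,V^\otimes).$$

\begin{thm}\label{thm:poset}
Let $P$ be a poset with $N$ cells, $1\le n\le N$ and $r\geq2$. Let $A_1,\dots,A_r$ be nonempty sets of cells at mutual distance at least $n$, and $s=\sum_j|A_j|$. Then
$$\DD\Big(\frac{\sigma_P|_{A_1}}{N},\dots,\frac{\sigma_P|_{A_r}}{N}\Big)\le 3\sqrt{\frac{\log(ns)}{n}}.$$
\end{thm}
The condition $n\le N$ is automatic if $P$ is connected. For compositions we study the worst case
$$\Delta(n,r)=\sup\DD\Big(\frac{\sigma_\lambda(i_1)}{N},\dots,\frac{\sigma_\lambda(i_r)}{N}\Big).$$
The supremum is over all compositions of all sizes $N$, and all \emph{marked} cells $i_1<\dots<i_r$ with $i_{j+1}-i_j\ge n$. Tarrago's theorem says that $\Delta(n,r)\to0$ for fixed $r$.

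The sharp constant is the value of a finite-dimensional optimization problem. Put $\Gamma(t,t')=t\wedge t'-tt'$. For a covariance matrix $\Sigma$, put
\begin{equation}\label{eq:kappa}
\kappa(\Sigma)=\max_{\sum|u_j|\le1}\Big|\Big(\sum_{j,k}u_ju_k\Sigma_{jk}\Big)^{1/2}-\Big(\sum_ju_j^2\Sigma_{jj}\Big)^{1/2}\Big|.
\end{equation}

\begin{defn}
An $r$-profile consists of real numbers $0\le x_1<\dots<x_r\le\nu$ with $x_{j+1}-x_j\ge1$, a set $I\subset\{1,\dots,r\}$, and for each $j\in I$ an oriented closed interval $R_j\subset[0,\nu]$ of length $|R_j|>0$ containing $x_j$. Any two of these oriented intervals are equal or have disjoint interiors. Let $t_j\in[0,1]$ be the relative position of $x_j$ along $R_j$. The matrix of the profile is
\begin{equation}\label{eq:Sigma}
\Sigma_{jk}=\Big(\frac{\mathbf 1_{R_j=R_k}}{|R_j|}-\frac1\nu\Big)\Gamma(t_j,t_k),\qquad j,k\in I.
\end{equation}
We denote by $\kappa_r$ the supremum of $\kappa(\Sigma)$ over all $r$-profiles.
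\end{defn}
A profile describes a marked composition seen at scale $n$. The intervals are the long runs that contain marked cells, oriented from valley to peak.

\begin{thm}\label{thm:sharp}
There is $c>0$ such that for all $n\ge1$ and $r\ge2$,
\begin{equation}\label{eq:order}
c\,\min\Big(1,\sqrt{\tfrac{\log(nr)}{n}}\Big)\le\Delta(n,r)\le\min\Big(1,3\sqrt{\tfrac{\log(nr)}{n}}\Big).
\end{equation}
If $n\to\infty$ and $r=r(n)\geq 2$ satisfies $\log r=o(n)$, then
\begin{equation}\label{eq:sharp}
\Delta(n,r)=(\kappa_r+o(1))\sqrt{\frac{\log(nr^2)}{n}}.
\end{equation}
The sequence $(\kappa_r)$ lies between $1/16$ and $3/10$ and converges, and $\kappa_2=\sqrt{2/27}$.
\end{thm}
For $r=2$ the worst case is asymptotically attained by a hook with equal arms, marked near the cells $N/6$ and $5N/6$. We do not give a closed form of $\kappa_r$ for $r\ge3$, and the constant $3$ in Theorem \ref{thm:poset} is not optimal.

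\subsection{The continuous model}
Let $X=(X_k)_{k\in P}$ be uniform on the order polytope $\{x\in(0,1)^P: x_k<x_l\text{ for }k\lessdot l\}$. This polytope is cut into congruent simplices indexed by the linear extensions \cite{St}. Hence the ranks of the $X_k$ have the law of $\sigma_P$, and the set of their values is a sample of $N$ independent uniform variables. If $F$ is the empirical distribution function of this sample, we may take
$$\sigma_P(k)/N=F(X_k).$$

We recall three classical estimates. Let $F$ be the empirical distribution function of $m$ independent uniform variables. Then
\begin{equation}\label{eq:DKW}
\PP(\|F-\mathrm{id}\|_\infty>\epsilon)\le2e^{-2m\epsilon^2}
\end{equation}
by \cite{M}. By \cite{KMT}, $F$ can be coupled with a Brownian bridge $B$ so that for $x\ge1$,
\begin{equation}\label{eq:KMT}
\PP\Big(\Big\|F-\mathrm{id}-\frac{B}{\sqrt m}\Big\|_\infty>C\,\frac{x+\log m}{m}\Big)\le Ce^{-x}.
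\end{equation}
The bridge has covariance $\Gamma$, and for $0<h\le1$ and $x\geq1$ (see \cite[Section 1.1]{CR}),
\begin{equation}\label{eq:mod}
\PP\Big(\sup_{|t-t'|\le h}|B(t)-B(t')|>C\sqrt{h(x+\log(1/h))}\Big)\le Ce^{-x}.
\end{equation}
Here $C$ is an absolute constant.

\subsection{Couplings}
A coupling with $\PP(\|V-W\|>\epsilon)\le\epsilon$ shows that $d_\pi(V,W)\le\epsilon$. Applying this also to independent copies of the pairs $(V_j,W_j)$ gives
\begin{equation}\label{eq:stab}
\sum_j\PP(\|V_j-W_j\|>\epsilon)\le\epsilon\quad\Longrightarrow\quad|\DD(V)-\DD(W)|\le2\epsilon.
\end{equation}
The quantity $\DD(V)$ is invariant under translations. It does not increase when a component is deleted, and it does not change if that component is independent of the family of all the others. We also use two known theorems.

\emph{Strassen's theorem} \cite{Str}. Let $V,W$ be random vectors in $\RR^m$, and $t,\beta\geq0$. Suppose that $\PP(V\in A)+\PP(W\in A')\le1+\beta$ for all compact sets $A,A'$ at distance greater than $t$. Then there is a coupling with $\PP(\|V-W\|>t)\le\beta$.

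\emph{The Holley--Preston inequality} \cite{P}. If two probability densities on $\RR^m$ satisfy $f(y\vee z)g(y\wedge z)\ge f(y)g(z)$ for all $y,z$, then the first stochastically dominates the second.

\section{The independence theorem in an arbitrary poset}\label{sec:poset}
Let $\Phi$ be the standard normal distribution function, and $Y_k=\Phi^{-1}(X_k)$. Then $Y$ is a standard Gaussian vector conditioned on the cone
$$K=\{y\in\RR^P: y_k<y_l\text{ for }k\lessdot l\}.$$
This cone is invariant under adding the same constant to all coordinates.

\subsection{Swapping a cluster}
\begin{lem}\label{lem:swap}
Let $Y'$ be an independent copy of $Y$, and let $\eta>0$, $m\ge2$ and $b\in P$. Consider the graph formed by the edges $k\lessdot l$ with $Y'_k-Y_l\ge\eta$. The event $E$ that the component of $b$ has at least $m$ cells satisfies $\PP(E)\le e^{-m\eta^2/4}$.
\end{lem}
\begin{proof}
Put $\theta=\eta/2$. The pair $(Y,Y'-\theta)$ has a density on $K^2$ proportional to $\exp(-\frac12\sum_k(y_k^2+(z_k+\theta)^2))$. For $(y,z)\in K^2$, let $J_k$ be the closed interval with ends $y_k$ and $z_k$. Let $\mathcal C$ be the component of $b$ in the graph of edges $k\lessdot l$ with $J_k\cap J_l\ne\emptyset$. Let $T$ be the map that exchanges $y_k$ and $z_k$ for all $k\in\mathcal C$.

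If an edge $k\lessdot l$ has exactly one end in $\mathcal C$, then $J_k$ lies strictly below $J_l$. Hence $T$ maps $K^2$ into itself. It changes no interval $J_k$, so it preserves $\mathcal C$ and is an involution. It is a permutation of coordinates on each set where $\mathcal C$ is constant, so it preserves the Lebesgue measure. It multiplies the density by
$$\exp\Big(\theta\sum_{k\in\mathcal C}(z_k-y_k)\Big).$$

Let $k\lessdot l$. If $y_k\le z_k$ and $z_l\le y_l$, then $J_k$ and $J_l$ are disjoint, since $z_k<z_l$. The same holds with $y$ and $z$ exchanged. So $z-y$ has the same strict sign at $k$ and $l$ whenever $J_k$ meets $J_l$.

An edge as in the statement satisfies $y_k<y_l\le z_k-\theta<z_l-\theta$. Thus $y_l\in J_k\cap J_l$, and $z-y\ge\theta$ at both ends. On $E$ it follows that $z-y$ is positive on $\mathcal C$, and at least $\theta$ on $m$ of its cells. Therefore $1\ge\PP(T(E))\ge e^{m\theta^2}\PP(E)$.
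\end{proof}

\subsection{Dependence on the boundary values}
Let $Q\subset P$ and $\alpha,\beta\in[-\infty,\infty]^Q$. Consider the set of $y\in\RR^Q$ such that $\alpha_k<y_k<\beta_k$ for all $k$, and $y_k<y_l$ for all edges $k\lessdot l$ inside $Q$. If this open set is nonempty, we denote by $\gamma_{\alpha,\beta}$ the standard Gaussian law conditioned on it.

\begin{lem}\label{lem:lip}
Suppose that $\alpha-\eta\le\alpha'\le\alpha+\eta$ and $\beta-\eta\le\beta'\le\beta+\eta$, with $\eta>0$. There is a coupling $(Z,Z')$ of $\gamma_{\alpha,\beta}$ and $\gamma_{\alpha',\beta'}$ with $\|Z-Z'\|\le\eta$ almost surely.
\end{lem}
\begin{proof}
Let $f$ and $g$ be the densities of $Z$ and $Z'-\eta$. Then $g$ is proportional to $\exp(-\frac12\sum z_k^2-\eta\sum z_k)$ on the set with bounds $\alpha'-\eta\le\alpha$ and $\beta'-\eta\le\beta$. If $f(y)g(z)>0$, then $y\vee z$ satisfies the constraints of $f$, and $y\wedge z$ those of $g$. Passing from $(y,z)$ to $(y\vee z,y\wedge z)$ keeps the sum of the quadratic terms and does not increase $\sum z_k$. So the Holley--Preston inequality applies, and $Z$ dominates $Z'-\eta$. By symmetry $Z'$ dominates $Z-\eta$.

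Fix $k\in Q$ and couple $Z_k$ and $Z'_k$ by their quantiles. Then $|Z_k-Z'_k|\le\eta$. Given these values, the two laws on $Q\setminus\{k\}$ have the same form as before, and their bounds still differ by at most $\eta$. We conclude by induction on $|Q|$. This construction is measurable in the bounds.
\end{proof}

\begin{prop}\label{prop:mix}
Let $m\ge2$ and $\eta>0$, and let $A,O\subset P$ be at distance at least $m-1$. There is a coupling of $Y$ with a copy $Y'$ such that $Y'$ is independent of $Y|_O$ and
$$\PP(\|Y|_A-Y'|_A\|>\eta)\le2|A|e^{-m\eta^2/4}.$$
\end{prop}
\begin{proof}
Start with $Y$ and $Y'$ independent. Call an edge $k\lessdot l$ active if $Y'_k-Y_l\ge\eta$ or $Y_k-Y'_l\ge\eta$. We have $Y'>Y$ at both ends in the first case and $Y'<Y$ in the second. So a path of active edges uses only one of the two kinds. Let $W$ consist of $O$ and the cells joined to $O$ by active paths. By Lemma \ref{lem:swap},
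$$\PP(W\cap A\ne\emptyset)\le2|A|e^{-m\eta^2/4}.$$

For a fixed set $W_0\supset O$, the event $\{W=W_0\}$ imposes a condition on the coordinates in $W_0$, and requires that no edge leaving $W_0$ be active. For $k\in W_0$ and $l\notin W_0$, this requirement and the order constraints together read
\begin{align*}
Y_l&>Y_k\vee(Y'_k-\eta),& Y'_l&>Y'_k\vee(Y_k-\eta)&&\text{if }k\lessdot l,\\
Y_l&<Y_k\wedge(Y'_k+\eta),& Y'_l&<Y'_k\wedge(Y_k+\eta)&&\text{if }l\lessdot k.
\end{align*}
On each line the two bounds differ by at most $\eta$. Hence, given $W$, $Y|_W$ and $Y'|_W$, the restrictions of $Y$ and $Y'$ to $P\setminus W$ are independent, with laws as in Lemma \ref{lem:lip}. Replace their conditional joint law by the coupling of that lemma. This changes neither the law of $Y$ nor the law of $(Y|_O,Y')$, and now $|Y_k-Y'_k|\le\eta$ outside $W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poset}}
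The bound exceeds $1$ for $n\le3$, so let $n\ge4$. Put $\tau=\sqrt{\log(ns)/n}$, and note that $2/n\le\tau/\sqrt2$. Let $O$ be the set of cells at distance at least $\lfloor n/2\rfloor$ from every $A_j$. Any path between two different sets $A_j$ meets $O$. So the vectors $Y|_{A_j}$ are independent given $Y|_O$.

Apply Proposition \ref{prop:mix} to each $A_j$, with $m=\lfloor n/2\rfloor+1$ and $\eta=\sqrt8\,\tau$. Sample $Y|_O$. Then, independently for each $j$, sample a pair $(Y|_{A_j},Z_j)$ from the conditional law of $(Y|_{A_j},Y'|_{A_j})$ given $Y|_O$ in the $j$-th coupling. The vectors $Y|_{A_j}$ have the correct joint law. The $Z_j$ are conditionally independent and their conditional laws do not depend on $Y|_O$, so they are independent. Moreover $\max_j\|Y|_{A_j}-Z_j\|\le\eta$ outside an event of probability $2se^{-n\eta^2/8}=2/n$.

Since $\Phi$ is $(2\pi)^{-1/2}$-Lipschitz, we get $\DD(X|_{A_1},\dots,X|_{A_r})\le2\tau/\sqrt\pi$. By \eqref{eq:DKW} and $N\ge n$, we have $\PP(\|X-\sigma_P/N\|>\tau/\sqrt2)\le2/(ns)$. So \eqref{eq:stab} applies with $\epsilon=\tau/\sqrt2$, and the total is $(2/\sqrt\pi+\sqrt2)\tau\le3\tau$.\qed

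\section{Decorrelation along a composition}\label{sec:comp}
From now on $X$ is the continuous model of a composition. It is a Markov chain in either direction. We show that dependence across an extreme cell decays faster than the rate of Theorem \ref{thm:poset}.

\subsection{Behavior of a run}
The first lemma is close to the estimates on extreme particles in \cite{T}.
\begin{lem}\label{lem:run}
Let $[p,q]$ be a run. Then
\begin{equation}\label{eq:end}
\PP(|X_p-e_p|>\epsilon)\le e^{-(q-p)\epsilon},
\end{equation}
and likewise at $q$. Moreover $|X_k-\xi_k|\le|X_p-e_p|\vee|X_q-e_q|$ on $[p,q]$, where $\xi_p=e_p$, $\xi_q=e_q$, and the other $\xi_k$ are the order statistics of $q-p-1$ independent uniform variables.
\end{lem}
\begin{proof}
Say that the run increases. Given $X_q=y$, the density of $X_p$ on $[0,y]$ is proportional to $a(x)(y-x)^{q-p-1}$. Here $a(x)$ is the volume available to the cells before $p$, which is nonincreasing since $p$ is a valley. So $X_p$ is stochastically smaller than the minimum of $q-p$ uniform variables, which gives \eqref{eq:end}. The peak is symmetric. Finally take $\xi_k=(X_k-X_p)/(X_q-X_p)$.
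\end{proof}

\subsection{A contracting coupling}
\begin{lem}\label{lem:contr}
The chain can be written $X_{k+1}=\Psi_k(X_k,U_k)$, with independent uniform variables $U_k$, so that the following holds. Let $Z$ and $Z'$ obey this recursion from a cell $c$ on, with $(Z_c,Z'_c)\in[0,1]^2$ independent of $(U_k)_{k\ge c}$. Then $|Z_k-Z'_k|$ is nonincreasing in $k$. If $[p,q]$ is a run with $p\ge c$, and both $Z_p$ and $Z'_p$ satisfy \eqref{eq:end}, then
\begin{equation}\label{eq:forget}
\PP(|Z_k-Z'_k|>\epsilon)\le2e^{-(q-c)\epsilon/2}\qquad(k\ge p).
\end{equation}
\end{lem}
\begin{proof}
Put $g_N=1$. Put $g_k(x)=\int_x^1g_{k+1}$ if $k\notin D_\lambda$, and $g_k(x)=\int_0^xg_{k+1}$ otherwise. For $k<N$, let $d_k$ be the distance from $k$ to the first extreme cell larger than $k$. We claim that $\phi_k=g_k^{1/d_k}$ is concave. By symmetry we only treat $k\notin D_\lambda$.

If $d_k=1$, then $g_{k+1}$ is nondecreasing and the claim is clear. If $d_k=d+1\geq2$, then $\phi=\phi_{k+1}$ is decreasing, and concave by induction. Therefore
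$$|\phi'(x)|\,g_k(x)\le\int_x^1|\phi'|\phi^d=\frac{\phi(x)^{d+1}}{d+1}.$$
This means $g_kg_k''\le\frac d{d+1}(g_k')^2$, which is the claim.

For $y\ge x$ we have $\PP(X_{k+1}>y\mid X_k=x)=g_k(y)/g_k(x)$. So we may define $y=\Psi_k(x,u)$ by $\phi_k(y)=u^{1/d_k}\phi_k(x)$. As $y\ge x$, concavity gives
$$0\le\frac{\partial y}{\partial x}=u^{1/d_k}\frac{\phi_k'(x)}{\phi_k'(y)}\le u^{1/d_k}.$$
Thus $|Z_k-Z'_k|$ is nonincreasing, and $|Z_p-Z'_p|\le\prod_{c\le k<p}U_k^{1/d_k}$.

The indices of this product split into blocks on which $d_k$ takes the values $b,b-1,\dots,1$. The product over such a block has the law of the minimum of $b$ uniform variables, as one sees from the ratios of consecutive order statistics. The whole product exceeds $\epsilon$ only if every block does. Hence $\PP(|Z_p-Z'_p|>\epsilon)\le e^{-(p-c)\epsilon}$. By \eqref{eq:end} this probability is also at most $2e^{-(q-p)\epsilon}$. One of $p-c$ and $q-p$ is at least $(q-c)/2$.
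\end{proof}

\subsection{Pinning an extreme cell}
To \emph{pin} an extreme cell $c$ is to replace $X$ by the vector $\tilde X$ defined as follows. We have $\tilde X_c=e_c$, and the pieces $[1,c-1]$ and $[c+1,N]$ carry independent copies of their own continuous models.
\begin{lem}\label{lem:pin}
If $c$ is an end of a run of length $b$, there is a coupling such that for all $k$ and $\epsilon>0$,
$$\PP(|X_k-\tilde X_k|>\epsilon)\le2e^{-\max(|k-c|,b)\epsilon/2}.$$
\end{lem}
\begin{proof}
The chain started from $e_c$ at the cell $c$ produces the continuous model of $[c+1,N]$. Generate $X$ and $\tilde X$ to the right of $c$ with the same uniform variables, and do likewise to the left with new ones. Then $|X_k-\tilde X_k|\le|X_c-e_c|$, and \eqref{eq:end} gives the bound with $b$.

For $k>c$, let $[p,q]$ be the run with $c\le p<k\le q$. Either $p=c$, or $[p,q]$ is also a run of the piece $[c+1,N]$. In both cases $\tilde X_p$ satisfies \eqref{eq:end}, so \eqref{eq:forget} gives the bound with $k-c$. The case $k<c$ is symmetric.
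\end{proof}

\section{Distance to independence for Gaussian vectors}
In the rest of the paper we put
$$\ell=\log(nr^2),\qquad\omega=\omega(n,r)=\sqrt{\ell/n}.$$
Unless stated otherwise, limits are taken as $n\to\infty$ with $\log r=o(n)$. Then $\omega\to0$ and $re^{-\ell/2}=n^{-1/2}=o(\omega)$.

\subsection{The role of $\kappa(\Sigma)$}
Yu \cite{Y} combined Strassen's theorem with deviation estimates for product measures. We use the same combination for Gaussian laws.
\begin{lem}\label{lem:gauss}
Fix $m$ and $M,\delta>0$. For all large $x$ the following holds. Every centered Gaussian vector $G$ in $\RR^m$, with covariance $\Sigma$ and variances at most $M^2$, can be coupled with $G^\otimes$ so that
$$\PP\big(\|G-G^\otimes\|>(\kappa(\Sigma)+\delta)x\big)\le e^{-x^2/2}.$$
\end{lem}
\begin{proof}
Let $H$ and $H'$ be the square roots of $\Sigma$ and of its diagonal part. Let $g$ be a standard Gaussian vector, $|\cdot|$ the Euclidean norm and $\mathbb B$ its closed unit ball. We have $\|Hz\|,\|H'z\|\le M|z|$ and $\kappa:=\kappa(\Sigma)\le M$. The two square roots in \eqref{eq:kappa} are the support functions of $H\mathbb B$ and $H'\mathbb B$. So each of these convex sets lies within distance $\kappa$ of the other, for the norm $\|\cdot\|$.

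Choose $\eta>0$ with $(\kappa+2\eta M)(1+\eta)\le\kappa+\delta$ for all $\kappa\le M$. Put $y=(1+\eta)x$, so that $\PP(|g|\ge y)\le e^{-x^2/2}$ for large $x$. Let $A,A'$ be compact sets at distance greater than $(\kappa+2\eta M)y$. By Strassen's theorem it suffices to show that
$$\PP(Hg\in A)\le\PP(H'g\notin A')+\PP(|g|\ge y).$$

Let $a=\inf\{|z|:Hz\in A\}$ and $a'=\inf\{|z|:H'z\in A'\}$. The desired inequality is symmetric in $(H,A)$ and $(H',A')$, so assume $a\ge a'$. It is clear if $a\ge y$. Otherwise the distance between $A$ and $A'$ is at most $2Ma$, so that $\eta y<a<y$.

There is $z'$ with $|z'|\le a$ such that $H'z'$ is within $\kappa y$ of $A$. Consider the Euclidean ball with center $(1-\eta y/a)z'$ and radius $\eta y/2$. Its image under $H'$ stays within $(\kappa+\frac32\eta M)y$ of $A$, so it misses $A'$. Its points have norm at most $a-\eta y/2$. Hence for large $y$,
$$\PP(H'g\notin A')\ge c_me^{-(a-\eta y/2)^2/2}\ge c_me^{\eta^2y^2/4}e^{-a^2/2}.$$
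On the other hand $\PP(Hg\in A)\le\PP(|g|\ge a)\le C_my^me^{-a^2/2}$, which is smaller for large $y$.
\end{proof}

\begin{cor}\label{cor:gauss}
Fix a centered Gaussian vector $G$ with covariance $\Sigma$. Let $1\le h\le r$, with $r/h$ bounded. Let $V$ be the list of all coordinates of $h$ independent copies of $G/\sqrt n$. Then $\DD(V)=(\kappa(\Sigma)+o(1))\omega$.
\end{cor}
\begin{proof}
For the upper bound, apply Lemma \ref{lem:gauss} with $x=\sqrt\ell$ to each copy.

For the lower bound assume $\kappa(\Sigma)>0$. Let $u$ attain the maximum in \eqref{eq:kappa}, and let $a>b\ge0$ be the two square roots. Of the laws of $V$ and $V^\otimes$, let $\mu$ be the one corresponding to $a$ and $\mu'$ the other. Fix a small $\eta>0$. Let $A$ be the set where some block $v$ satisfies $\langle u,v\rangle\ge(1-\eta)a\omega$. Under $\mu$ each block does so with probability at least $e^{-(1-\eta)\ell/2}$ for large $n$. Therefore
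$$\mu(A)\ge\tfrac12\min\Big(1,\frac hr\,\frac{e^{\eta\ell/2}}{\sqrt n}\Big),$$
and $\mu(A)/\omega\to\infty$. Put $\epsilon=((1-\eta)a-b)\omega$. In the open $\epsilon$-neighborhood of $A$, some block satisfies $\langle u,v\rangle>b\omega$. This has $\mu'$-probability at most $he^{-\ell/2}=o(\omega)$. So $\DD(V)\ge\epsilon$ for large $n$.
\end{proof}

\subsection{The constants $\kappa_r$}
Given a profile, let $R$ range over its distinct intervals and the complement of their union in $[0,\nu]$. Take independent Brownian bridges $B_R$. Then \eqref{eq:Sigma} is the covariance matrix of
\begin{equation}\label{eq:G}
G_j=\sum_R\frac{\sqrt{|R|}}{\nu}B_R(t_j)-\frac{B_{R_j}(t_j)}{\sqrt{|R_j|}},\qquad j\in I.
\end{equation}
A \emph{one-run matrix} is a matrix $(\Gamma(t_j,t_k)/L)$, where $L>0$ and the $t_j\in[0,1]$ are at mutual distance at least $1/L$. Let $\kappa_r^*$ be the supremum of $\kappa$ over one-run matrices of size at most $r$.

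\begin{lem}\label{lem:const}
We have $\kappa_2=\sqrt{2/27}$, and for all $r\ge2$,
$$\frac1{16}<\kappa_r^*\le\kappa_r<\frac3{10},\qquad\kappa_r\le\kappa_r^*+\frac1{2\sqrt{r-1}}.$$
In particular $(\kappa_r)$ has the same limit as the nondecreasing sequence $(\kappa_r^*)$.
\end{lem}
\begin{proof}
Denote by $S$ and $D$ the full and the diagonal quadratic forms in \eqref{eq:kappa}. Taking $L=6$, $t=(\frac5{12},\frac7{12})$ and $u=(\frac12,-\frac12)$ gives $\kappa_2^*\ge(\sqrt{35}-\sqrt{10})/\sqrt{1728}>1/16$.

Let $\Sigma^0$ be \eqref{eq:Sigma} without the term $1/\nu$. Passing to $\Sigma^0$ increases each of $S$ and $D$ by an amount between $0$ and $1/(4\nu)$. So $|\kappa(\Sigma)-\kappa(\Sigma^0)|\le1/(2\sqrt\nu)$. Profiles with one interval and $\nu\to\infty$ give $\kappa_r\ge\kappa_r^*$. In general $\Sigma^0$ is block diagonal with one-run blocks. The inequality $|(\sum a_i^2)^{1/2}-(\sum b_i^2)^{1/2}|\le\sum|a_i-b_i|$ then gives $\kappa(\Sigma^0)\le\kappa_r^*$. Since $\nu\ge r-1$, the last bound of the lemma follows.

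If $R_j=R_k$ and $t_j<t_k$, then $0\le\Sigma_{jk}\le t_j(1-t_k)(t_k-t_j)\le1/27$. If $R_j\ne R_k$, then $|\Sigma_{jk}|\le1/(4(r-1))$. Hence
$$(\sqrt S-\sqrt D)^2\le|S-D|\le\Big(1-\frac1r\Big)\max_{j\ne k}|\Sigma_{jk}|\le\max\Big(\frac1{27},\frac1{4r}\Big),$$
and $\kappa_r<3/10$ for $r\ge3$.

Let $r=2$. By the above we may assume $R_1\ne R_2$ and $\Sigma_{12}\ne0$. Put $a_j=|R_j|/\nu$, $a=a_1+a_2\le1$ and $t=\min(t_1,1-t_1,t_2,1-t_2)$. Then $1\le x_2-x_1\le\nu(1-at)$ and $\Gamma(t_1,t_2)\le t(1-t)$. So $|\Sigma_{12}|\le t(1-t)(1-at)$. The absolute correlation $\rho$ satisfies
$$\rho^2\le\frac{a_1}{1-a_2}\cdot\frac{a_2}{1-a_1}\le a^2.$$
Now $|S-D|=2|u_1u_2\Sigma_{12}|$ is at most $\rho D$ and at most $|\Sigma_{12}|/2$. As $t\le1/2$,
$$(\sqrt S-\sqrt D)^2\le\frac{(S-D)^2}{D}\le\frac{t(1-t)\,a(1-at)}2\le\frac{t(1-t)^2}2\le\frac2{27}.$$
For equality take $\nu=\frac32$, $x=(\frac14,\frac54)$, and the intervals $[0,\frac34]$ and $[\frac34,\frac32]$ oriented towards $\frac34$. Then $\Sigma_{11}=\Sigma_{22}=-\Sigma_{12}=4/27$, and $u=(\frac12,\frac12)$ gives $S=0$ and $D=2/27$.
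\end{proof}

\section{Application to compositions}\label{sec:appl}
Consider a sequence of compositions with marked cells at mutual distance at least $n$, and write $\DD_\lambda=\DD((\sigma_\lambda(i_j)/N)_j)$. The \emph{run of a cell} $k$ is the run $[p,q]$ with $p\le k<q$, or the last run if $k=N$. We say that an estimate holds \emph{with high probability} if it fails with probability $O(e^{-\ell})$. By \eqref{eq:stab}, changing each component by $o(\omega)$ with high probability, uniformly over the components, changes $\DD$ by $o(\omega)$.

\subsection{Compositions much larger than the gaps}
\begin{prop}\label{prop:large}
If $N/n\to\infty$ and there are at most $r$ marked cells, then $\DD_\lambda\le(\kappa_r^*+o(1))\omega$. Conversely, for fixed $m\le r$,
\begin{equation}\label{eq:lower}
\inf_{r'\ge r}\Delta(n,r')\ge(\kappa_m^*-o(1))\,\omega(n,r).
\end{equation}
\end{prop}
\begin{proof}
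By \eqref{eq:DKW}, $|\sigma_\lambda(i_j)/N-X_{i_j}|\le\sqrt{\ell/N}=o(\omega)$ with high probability. So we may work with $X$.

Group the marked cells according to their runs. Take independent copies $X^{(1)},X^{(2)},\dots$ of the chain, one for each group. Let $X$ equal $X^{(1)}$ up to the last cell of the first group. From the last cell $c$ of group $a-1$ to the last cell of group $a$, generate $X$ with the uniform variables of $X^{(a)}$. This gives $X$ the correct law. The run $[p,q]$ of group $a$ satisfies $p>c$ and $q-c\ge n$. By \eqref{eq:forget}, $X$ and $X^{(a)}$ differ on this group by at most $2\omega^2$ with high probability. So we may assume that the groups are independent, and discard those with a single cell.

Any other group lies in a run of length $Ln$ with $L\ge1$. The relative positions $t_j$ of its cells, measured from the valley, are at mutual distance at least $1/L$. Let $\xi$ be given by Lemma \ref{lem:run}, and let $F$ be the empirical distribution function of its inner values. Then $F(\xi_{i_j})=t_j+O(1/n)$. By Lemma \ref{lem:run} and \eqref{eq:DKW}, with high probability
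$$X_{i_j}=\xi_{i_j}+O(\omega^2),\qquad|\xi_{i_j}-t_j|\le\omega/\sqrt L+O(1/n).$$

Suppose $L>2000$. Then any coupling of the group with its independent version has error at most $\omega/16\le\kappa^*_r\omega$, with high probability for each cell.

Suppose $L\le2000$, or more generally that $L$ is bounded. Then the size of the group is bounded, and \eqref{eq:KMT} and \eqref{eq:mod} give, with high probability,
\begin{equation}\label{eq:approx}
X_{i_j}=t_j-B(t_j)/\sqrt{Ln}+O(\omega^{3/2}).
\end{equation}
The covariance of $(B(t_j)/\sqrt L)_j$ is a one-run matrix. By Lemma \ref{lem:gauss}, the Gaussian term can be coupled with its independent version with error $(\kappa_r^*+o(1))\omega$, outside an event of probability $e^{-\ell/2}$. Perform these couplings independently over the groups. The total probability of failure is $O(re^{-\ell/2})=o(\omega)$, which proves the upper bound.

For \eqref{eq:lower}, fix a one-run matrix $\Sigma$ of size at most $m$, with parameters $L$ and $t_j$. Take a composition with $N/n\to\infty$ that contains $\lfloor r/m\rfloor$ well separated runs of length $(L+o(1))n$. Mark each of them at relative positions $t_j+o(1)$, with gaps at least $n$. Place the remaining marked cells in a long tail, and delete the corresponding components. By the decoupling above and \eqref{eq:approx}, what is left is a translate of $\lfloor r/m\rfloor$ independent Gaussian vectors of covariance $\Sigma/n$, up to errors $o(\omega)$ with high probability. Corollary \ref{cor:gauss} concludes.
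\end{proof}

\subsection{Compositions of the same order as the gaps}
In this case the passage from $X$ to the ranks creates correlations of the leading order. They account for the term $1/\nu$ in \eqref{eq:Sigma}.

\begin{prop}\label{prop:small}
Let $r$ be fixed. Suppose that $N/n\to\nu<\infty$ and $i_j/n\to x_j$. Suppose that the run of $i_j$, divided by $n$ and oriented from valley to peak, converges to $R_j$. Let $\Sigma$ be the matrix of the resulting profile, with $I=\{j:|R_j|>0\}$. Then $\DD_\lambda=(\kappa(\Sigma)+o(1))\omega$.
\end{prop}
\begin{proof}
Here $\omega\sim\sqrt{\log n/n}$, and high probability means $1-O(1/n)$. All estimates on random quantities below hold with high probability.

\emph{Step 1: cutting the composition.} Put $w=n^{2/3}$. Call an extreme cell \emph{safe} if it is an end of a run of length at least $w$, or if it is at distance at least $w$ from all marked cells. For each $j$, let $[p_j,q_j]$ be the run of $i_j$. Pin the last safe cell in $[1,p_j]$ and the first one in $[q_j,N]$, when they exist. For $j\in I$ these are $p_j$ and $q_j$.

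Let $j\notin I$, and suppose $N\ge q_j+w$. Consider the first extreme cell $c\ge q_j+w$. If $c\le q_j+2w$, then $c$ is safe. Otherwise the preceding extreme cell is safe. The same argument applies to the left. So $i_j$ is either pinned, or lies in a piece with $o(n)$ cells and no other marked cell.

Let $\tilde X$ be the vector obtained after these pinnings, of which there are at most $2r$. Apply Lemma \ref{lem:pin} successively, each time inside the current piece. Each earlier pinning shortens a run by at most one, and pinning a piece reduced to one cell affects nothing else. A union bound over the cells gives
$$X_{i_j}-\tilde X_{i_j}=O\Big(\frac{\log n}{w}\Big),\qquad\sum_k|X_k-\tilde X_k|=O(\log^2n).$$

\emph{Step 2: comparing the ranks.} Let $F$ be the empirical distribution function of $X$, and $\tilde F$ that of the unpinned coordinates of $\tilde X$. By Step 1, $\int_0^1|F-\tilde F|=O(n^{-1}\log^2n)$. Both functions come from uniform samples of size of order $n$. By \eqref{eq:KMT} and \eqref{eq:mod}, $F-\mathrm{id}$ and $\tilde F-\mathrm{id}$ oscillate by $o(\omega)$ on all intervals of length $n^{-1/4}$. Averaging over such an interval gives
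$$\|F-\tilde F\|_\infty\le O(n^{-3/4}\log^2n)+o(\omega)=o(\omega).$$
Therefore $\sigma_\lambda(i_j)/N=F(X_{i_j})=\tilde F(\tilde X_{i_j})+o(\omega)$, and we may work with the vector $(\tilde F(\tilde X_{i_j}))_j$.

\emph{Step 3: removing the indices outside $I$.} Let $j\notin I$. If $i_j$ is pinned, its component is constant and can be deleted. Otherwise let $J$ be its piece. Let $F_J$ and $F'$ be the empirical distribution functions of $\tilde X$ on $J$ and on the other unpinned cells. By \eqref{eq:DKW},
$$\|\tilde F-F'\|_\infty=O(|J|/n)\,\|F_J-F'\|_\infty=O\big(\sqrt{|J|\log n}/n\big)=o(\omega).$$
So we may use $F'$ in place of $\tilde F$ in all components but the $j$-th. These components then depend only on the relative order of the unpinned cells outside $J$. In a uniform linear extension of a disjoint union, the ranks given to one part are independent of the relative order of the other part. Hence the $j$-th component is now independent of the others. We delete it, discard $J$, and rename $F'$ as $\tilde F$. We repeat this for every $j\notin I$.

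\emph{Step 4: the long runs.} The remaining unpinned cells split into the interiors of the runs $[p_j,q_j]$, $j\in I$, and the rest. These parts correspond to the sets $R$ in \eqref{eq:G}. They have $(|R|+o(1))n$ cells and carry independent uniform samples, with empirical distribution functions $F_R$. The function $\tilde F$ is the average of the $F_R$, weighted by their sizes.

The number $F_{R_j}(\tilde X_{i_j})$ is deterministic and tends to $t_j$. So $\tilde X_{i_j}=t_j+o(1)$ by \eqref{eq:DKW}. Applying \eqref{eq:KMT} to each nonempty part, and then \eqref{eq:mod}, we obtain
$$\tilde F(\tilde X_{i_j})-F_{R_j}(\tilde X_{i_j})=G_j/\sqrt n+o(\omega),$$
with $G$ as in \eqref{eq:G}. Corollary \ref{cor:gauss} with $h=1$ concludes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
The statements on $\kappa_r$ are in Lemma \ref{lem:const}. To prove \eqref{eq:sharp} we may pass to subsequences, and so assume that $r$ is constant or tends to infinity.

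Let $r\to\infty$. Then $N/n\ge r-1\to\infty$. By Proposition \ref{prop:large}, $\Delta(n,r)/\omega$ lies between $\kappa_m^*-o(1)$ and $\kappa_r^*+o(1)$, for every fixed $m$. Lemma \ref{lem:const} gives \eqref{eq:sharp}.

Let $r$ be constant. Any sequence of marked compositions has a subsequence to which Proposition \ref{prop:large} or Proposition \ref{prop:small} applies. This gives the upper bound. Conversely, take an $r$-profile and dilate it by $n+\sqrt n$. Place a run on each of its intervals, shortened by a few cells, and use an alternating pattern elsewhere. Mark cells within $O(1)$ of the dilated points $x_j$, inside the corresponding run when $j\in I$. The gaps are at least $n$ for large $n$. The limit profile is the given one, except that $I$ may be larger, which cannot decrease $\kappa(\Sigma)$. Proposition \ref{prop:small} gives the lower bound.

The upper bound in \eqref{eq:order} follows from Theorem \ref{thm:poset}. For the lower bound, suppose that $\Delta=\Delta(n,r)=o(\min(1,\omega(n,r)))$ along a sequence with $n\to\infty$ and $r$ arbitrary. Put $r_0=\min(r,\lceil e^{n\Delta}\rceil+1)$. Then $\log r_0=o(n)$ and $\Delta=o(\omega(n,r_0))$. This contradicts \eqref{eq:lower} for $r_0$ and $m=2$. So the lower bound holds for all $r$ once $n$ is at least some $n_0$. For $n<n_0$ it follows, with a smaller constant, from $\Delta(n,r)\ge\Delta(n_0,r)$.\qed

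\end{document}
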